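\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newenvironment{proof}[1][]{\par\noindent\textbf{Proof#1.} }{\hfill$\Box$\par\medskip}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\KE}{K\"ahler--Einstein }

\begin{document}

\title{Monic polynomials and \KE metrics\\ on orbifold projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Ghigi and Koll\'ar on \KE metrics
on $\C\PP^n$ with orbifold structure along $n+2$ hyperplanes. The $C^0$
estimate in the continuity method is reduced, by Gram--Schmidt
orthogonalization of monomials, to the integrability of $|z|^{-2s}$ on the
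disc for $s<1$. The same argument covers degree 2 Del Pezzo surfaces whose
singular points are of type $A_1$ or $A_2$.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a direct proof of the existence theorem
that Ghigi and Koll\'ar \cite{GK} used to construct Einstein metrics on odd
dimensional spheres. We take for granted the classical results of Aubin and
Yau that reduce the problem to a $C^0$ estimate. We then prove this estimate
by elementary means.

The main point is that a K\"ahler potential on $\PP^n$ can be bounded from
below, in terms of its energy, by the logarithm of a single \emph{monic}
polynomial. We have no control over the degree of this polynomial, and none
is needed.
\medskip

Boyer, Galicki, and Koll\'ar \cite{BGK} proved the following statement with
$\frac{n+1}{n}$ in place of the factor $n+1$. The improved bound is
\cite[Theorem 1]{GK}.

\begin{teo}\label{main}
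Suppose that the positive integers $m_0,\dots,m_{n+1}$ satisfy
\begin{equation}\label{hyp}
0<\sum_{i=0}^{n+1}\tfrac1{m_i}-1<(n+1)\min_i\tfrac1{m_i}.
\end{equation}
Then, for hyperplanes $D_0,\dots,D_{n+1}$ in general position, the orbifold
$\bigl(\PP^n,\sum_i(1-\frac1{m_i})D_i\bigr)$ carries a \KE metric.
\end{teo}

In \cite[Theorem 1]{GK} the $m_i$ are pairwise coprime. This matters only
for the application: the link of the singularity $\sum z_i^{m_i}=0$ is then
a topological sphere for $n\geq2$, and the metric lifts to an Einstein
metric on it \cite{BGK}. The second theorem of \cite{GK} comes out of the
same argument.

\begin{teo}\label{dp}
Every Del Pezzo surface of degree $2$ whose singular points are of type
$A_1$ or $A_2$ carries an orbifold \KE metric.
\end{teo}

We know of two earlier routes to Theorem \ref{main}. The original one
follows Arezzo, Ghigi, and Pirola \cite{AGP} and starts from the
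Moser--Trudinger inequality of Ding and Tian \cite{DT} on $\PP^n$. That
inequality is proved either by the backward continuity method of Bando and
Mabuchi \cite{BM}, or by Berndtsson's convexity theorem along weak geodesics
(see \cite{BB}). In addition, \cite{GK} uses Sobolev inequalities that are
uniform along the continuity path, and extends the energy functionals to
K\"ahler currents.

The second route is taken by Liu, Sano, and Tasin \cite{LST}. It combines
Fujita's criterion for the K-stability of hyperplane arrangements \cite{Fu}
with a Yau--Tian--Donaldson theorem. The most direct proof of such a theorem
seems to be that of Zhang \cite{Zh}; see Darvas and Zhang \cite{DZ} for a
recent extension. Zhang's proof uses geodesics, Berndtsson's quantized
maximum principle, the semicontinuity theorem of \cite{DK}, and the
variational theory of weak solutions.

None of these tools is used below. Our key estimate is Proposition \ref{MT}.
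Inequalities of this kind are known: the case $q=1$ is a weak form of the
Ding--Tian inequality, and the growth in $q$ is that of Aubin's
``hypoth\`ese fondamentale'', proved by Berman and Berndtsson \cite{BB}. The
ingredients of our proof also have a history. The link between Gram
determinants and energy is due to Donaldson \cite{Do} and to Berman and
Boucksom \cite{BBo}. Its expression through monic polynomials goes back to
Zaharjuta \cite{Za} and Witt Nystr\"om \cite{WN}. Lemma \ref{submean} and
its proof are Berman's \cite{Be}. The product of the elements of a basis
defines a basis type divisor in the sense of Fujita and Odaka \cite{FO}.
Such divisors are estimated by means of monomials in \cite{PW,BJ}, and they
are used to prove Moser--Trudinger inequalities in \cite{Zh}, which is the
work closest to ours. Finally, passing from $\PP^n$ to the orbifold by
H\"older's inequality is the idea of \cite{AGP,GK}.

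What we add is the observation that the bound in Lemma \ref{monic} is
independent of the degree, so the degree may be chosen \emph{after} the
potential. In \cite{Zh} the degree is chosen first, and geodesics and
Berndtsson's theorem are needed precisely to make one degree work for all
potentials.

\section{Monic polynomials}

Order the monomials in $z_1,\dots,z_n$ lexicographically, comparing the
exponents of $z_1$ first. The leading term of a product is the product of
the leading terms. Let $\D\subset\C$ be the closed unit disc, and let $dV$
denote Lebesgue measure.

\begin{lemma}\label{monic}
Let $P$ be a polynomial with leading term $(z_1\cdots z_n)^\nu$, where
$\nu\geq1$. Then for $0<s<1$
$$
\int_{\D^n}|P|^{-2s/\nu}\,dV\leq\Bigl(\frac{\pi}{1-s}\Bigr)^n .
$$
\end{lemma}

\begin{proof}
As a polynomial in $z_1$, $P$ has degree $\nu$, and its top coefficient
$P_1(z_2,\dots,z_n)$ has leading term $(z_2\cdots z_n)^\nu$. Fix
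$z_2,\dots,z_n$ with $P_1\neq0$ and write $P=P_1\prod_{j=1}^\nu(z_1-\zeta_j)$.
The inequality of arithmetic and geometric means gives
$$
|P|^{-2s/\nu}\leq|P_1|^{-2s/\nu}\cdot\frac1\nu\sum_{j=1}^\nu|z_1-\zeta_j|^{-2s}.
$$
The integral of $|z_1-\zeta|^{-2s}$ over $\D$ is largest for $\zeta=0$,
where it equals $\pi/(1-s)$. Integrate in $z_1$ and use induction on $n$,
noting that $P_1=1$ if $n=1$.
\end{proof}

\section{Orbifold structures on projective space}

Let $X=\PP^n$ and $\Delta=\sum a_iD_i$, where the $D_i$ are distinct prime
divisors and $a_i=1-1/m_i$. We assume that $(X,\Delta)$ is an orbifold. This
means that $X$ is covered by the images of \emph{orbifold charts}: finite
Galois coverings by domains of $\C^n$, ramified to order $m_i$ over $D_i$
and unramified elsewhere. Functions and forms are called smooth if they are
smooth in these charts. We also assume that
$$
\gamma:=n+1-\deg\Delta>0 .
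$$
Put $dd^c=\frac{\mathrm i}{2\pi}\partial\bar\partial$ and
$\om_{FS}=dd^c\log(1+|z|^2)$.

Fix a smooth function $u\geq0$ such that $\om=\om_{FS}+dd^cu$ is an orbifold
K\"ahler form. (Take $u=\varepsilon\sum\chi_ju_j$, where the $u_j\geq 0$ are
invariant strictly plurisubharmonic functions on orbifold charts and
$\{\chi_j\}$ is a partition of unity on the manifold $X$. On the null
directions of $\om_{FS}$ in a chart we have
$dd^cu=\varepsilon\sum\chi_jdd^cu_j>0$, so $\om>0$ for small $\varepsilon>0$.)
Note that $\int_X\om^n=1$.

Fix homogeneous equations of the $D_i$. On any of the $n+1$ standard affine
pieces $\C^n\subset X$, let $f_i$ be their dehomogenizations and put
$$
\rho=\log(1+|z|^2)+u,\qquad g=\prod_i|f_i|^{-2a_i},\qquad
\mu=c\,e^{-\gamma\rho}g\,dV .
$$
The expressions for $\mu$ agree on overlaps because $\gamma+\deg\Delta=n+1$.
Over $D_i$ the Jacobian of an orbifold chart vanishes to order $m_i-1$ and
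$f_i$ vanishes to order $m_i$. Hence $\mu$ is a smooth positive orbifold
volume form, and so it is comparable to $\om^n$. Choose $c$ so that
$\mu(X)=1$.

Let $\HH$ be the set of smooth real functions $\phi$ with
$\om_\phi:=\om+dd^c\phi>0$. For $0\leq t\leq\gamma$ consider the equation
$$
\om_\phi^n=e^{-t\phi}\mu,\qquad\phi\in\HH. \eqno{(*)_t}
$$
A solution satisfies $\frac1{2\pi}\Ric(\om_\phi)=t\om_\phi+(\gamma-t)\om$,
so a solution of $(*)_\gamma$ gives an orbifold \KE metric.

\section{Basic estimates}

We quote the continuity method in the following form. It holds on every Fano
orbifold, whether or not a \KE metric exists. See \cite{Yau,Au,Ti}, and for
orbifolds \cite[\S6]{DK} and \cite{Fa}.

\begin{teo}[Aubin, Yau]\label{AY}
There are $T\in(0,\gamma]$ and a smooth family $\{\phi_t\}_{0\leq t<T}$ of
solutions of $(*)_t$ with the following property. If $\sup_X|\phi_t|$ stays
bounded as $t\to T$, then $(*)_\gamma$ has a solution.
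\end{teo}

We also use two standard facts about the \emph{fixed} metric $\om$. Norms on
$X$ are taken with respect to $\mu$. There are $C>0$ and $\sigma>1$ such
that, for $\phi\in\HH$ and smooth $h$,
\begin{gather}
\int_X(\max\phi-\phi)\,d\mu\leq C,\label{green}\\
\|h\|_{L^{2\sigma^2}}^2\leq C\int_X\bigl(h^2\om^n+dh\wedge d^ch\wedge\om^{n-1}\bigr).
\label{sobolev}
\end{gather}
The first follows from Green's formula, since the Laplacian of $\phi$ is
bounded below. The second is the Sobolev inequality.

The \emph{energy} of $\phi\in\HH$ is
$$
E(\phi)=\int_0^1\!\int_X\phi\,\om_{r\phi}^n\,dr
=\frac1{n+1}\sum_{j=0}^n\int_X\phi\,\om_\phi^j\wedge\om^{n-j}.
$$
Clearly $E(\phi+a)=E(\phi)+a$ for a constant $a$. Integration by parts shows
that $\frac{d}{dt}E(\phi_t)=\int_X\dot\phi_t\,\om_{\phi_t}^n$ along any
smooth path. It also shows that the terms of the last sum are nonincreasing
in $j$, so $E(\phi)\geq\int_X\phi\,\om_\phi^n$. The next lemma is well
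known.

\begin{lemma}\label{energy}
The family of Theorem \ref{AY} satisfies $E(\phi_t)\geq0$ for $0<t<T$.
\end{lemma}

\begin{proof}
Differentiating $\int_Xe^{-t\phi_t}d\mu=1$ gives
$\int_X(\phi_t+t\dot\phi_t)\,\om_{\phi_t}^n=0$. Therefore
$$
\frac d{dt}\bigl(tE(\phi_t)\bigr)=E(\phi_t)-\int_X\phi_t\,\om_{\phi_t}^n\geq0,
$$
and $tE(\phi_t)$ vanishes at $t=0$.
\end{proof}

Now fix $\phi\in\HH$ and one of the affine pieces $\C^n$. A polynomial $F$
of degree at most $l$ is a section of $\mathcal O(l)$. For $0\leq r\leq1$
put
$$
|F|_{l,r}^2=|F|^2e^{-l(\rho+r\phi)},\qquad
\|F\|_{l,r}^2=\int_X|F|_{l,r}^2\,d\mu,\qquad
K_{l,r}=\sup_{F\neq0}\frac{|F|_{l,r}^2}{\|F\|_{l,r}^2}.
$$

\begin{lemma}[cf.\ \cite{Be}]\label{submean}
For large $l$, the functions $l^{-n}K_{l,r}$ are bounded on $X$ by a
constant independent of $l$ and $r$. Outside the support of $\Delta$,
$$
\limsup_{l\to\infty}\ n!\,l^{-n}K_{l,r}\leq\om_{r\phi}^n/\mu .
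$$
\end{lemma}

\begin{proof}
Lift $x\in X$ to an orbifold chart and trivialize $\mathcal O(1)$ there.
Expand the weight of the metric to second order at $x$, and absorb the
pluriharmonic terms in the trivialization. In suitable affine coordinates
$w$ centred at $x$ we get
$$
|F|_{l,r}^2=|h(w)|^2e^{-l(|w|^2+O(|w|^3))}
$$
with $h$ holomorphic. At $w=0$ we have $\om_{r\phi}^n=n!\,\pi^{-n}dV$. Let
$\theta$ be the value of $\om_{r\phi}^n/\mu$ at $x$, and let $U$ be the ball
$|w|<l^{-2/5}$. On $U$ we have $l|w|^3\leq l^{-1/5}$. The submean inequality
for $|h|^2$ on spheres therefore gives
\begin{align*}
\int_U|F|_{l,r}^2\,d\mu
&\geq(1-o(1))\,\frac{n!}{\pi^n\theta}\,|h(0)|^2\int_Ue^{-l|w|^2}dV\\
&=(1-o(1))\,\frac{n!}{l^n\theta}\,|F|_{l,r}^2(x).
\end{align*}
By compactness, finitely many charts suffice, $\theta$ is bounded, and the
$o(1)$ is uniform in $x$, $r$ and $F$. The left hand side is at most
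$\|F\|_{l,r}^2$ times the degree of the chart, which proves the first claim.
If $x$ is not on $\Delta$, then $U$ maps injectively to $X$ for large $l$.
The left hand side is then at most $\|F\|_{l,r}^2$, which proves the second.
\end{proof}

The bound in Lemma \ref{submean} depends on $\phi$. The constant in the next
statement does not.

\begin{prop}\label{MT}
Let $0<\kappa<n+1$ and let $q\geq1$ be an integer. There is a constant $C$
such that every $\phi\in\HH$ with $\phi\leq0$ satisfies
$$
\int_{\D^n}e^{-q\kappa\phi}\,dV\leq C\,e^{-\kappa q^{n+1}E(\phi)}.
$$
\end{prop}

\begin{proof}
Let $W$ be the space of polynomials of degree at most $k$, and put
$N=\dim W\geq k^n/n!$. Set $l=qk$ and give $W$ the Hermitian norm
$\|\cdot\|_{l,r}$. Let $G(r)$ be the Gram determinant of the monomials
$z^\alpha$, $|\alpha|\leq k$. Let $B_r=\sum_j|F_j|_{l,r}^2$, where $\{F_j\}$
is an orthonormal basis of $W$. By the Cauchy--Schwarz inequality, $B_r(x)$
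is the maximum of $|F|_{l,r}^2(x)$ on the unit sphere of $W$. Hence $B_r$
does not depend on the basis, and
\begin{equation}\label{B}
B_r/N\leq q^n\,n!\,l^{-n}K_{l,r}.
\end{equation}

We first estimate $G(1)$. Since $|z^\alpha|^2\leq e^{l\rho}$, Hadamard's
inequality gives $G(0)\leq1$. The logarithmic derivative of a Gram
determinant is the same for all bases. Computing it in a basis that is
orthonormal at the given $r$, we find
$$
\frac{d}{dr}\log G(r)=l\int_X(-\phi)B_r\,d\mu .
$$
Now $-\phi\geq0$, so \eqref{B}, Lemma \ref{submean} and Fatou's lemma for
uniformly bounded functions yield
\begin{equation}\label{gram}
\limsup_{k\to\infty}\frac{\log G(1)}{lN}
\leq q^n\int_0^1\!\int_X(-\phi)\,\om_{r\phi}^n\,dr=-q^nE(\phi).
\end{equation}

Next take $r=1$ and apply the Gram--Schmidt process to the monomials of $W$
in increasing order, without normalizing. We get an orthogonal basis
$\{P_\alpha\}$ such that $P_\alpha$ has leading term $z^\alpha$ and
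$\prod_\alpha\|P_\alpha\|_{l,1}^2=G(1)$. Put $P=\prod_\alpha P_\alpha$. By
symmetry, each of the $n+1$ numbers $\alpha_1,\dots,\alpha_n,k-|\alpha|$ has
average $k/(n+1)$. So the leading term of $P$ is
$$
(z_1\cdots z_n)^\nu,\qquad\nu=\frac{kN}{n+1}.
$$
The inequality of arithmetic and geometric means, applied to the $N$ numbers
$|P_\alpha|_{l,1}^2/\|P_\alpha\|_{l,1}^2$, gives
$$
|P|^{2/N}e^{-l(\rho+\phi)}\leq G(1)^{1/N}\,B_1/N .
$$
Take $l$-th roots. The functions $B_1/N$ stay uniformly bounded as
$k\to\infty$. So by \eqref{gram} we can choose $k$, depending on $\phi$,
such that
$$
e^{-\phi}\leq 2\,e^{\rho}\,e^{-q^nE(\phi)}\,|P|^{-2/(q(n+1)\nu)}
\qquad\text{on }\C^n.
$$
Raise this to the power $q\kappa$ and integrate over $\D^n$, where $\rho$ is
bounded. Lemma \ref{monic} with $s=\kappa/(n+1)$ finishes the proof.
\end{proof}

\section{The existence theorem}

The following statement is equivalent to the criterion of \cite{GK} for the
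identity map $(\PP^n,\Delta)\to\PP^n$. Its algebraic counterpart is in
\cite{Fu}.

\begin{teo}\label{existence}
Let $(\PP^n,\Delta)$ be an orbifold with $0<\deg\Delta<n+1$. Suppose that,
for some $p>(n+1)/\deg\Delta$, the function $g=\prod|f_i|^{-2a_i}$ is
locally in $L^p(dV)$ on each affine piece. Then $(\PP^n,\Delta)$ carries an
orbifold \KE metric.
\end{teo}

\begin{proof}
The conjugate exponent $p'$ satisfies $\gamma p'<n+1$. Fix $\lambda>\gamma$
with $\kappa:=\lambda p'<n+1$. The unit polydiscs of the $n+1$ affine pieces
cover $X$, and on each of them the density of $\mu$ is in $L^p(dV)$. By
H\"older's inequality and Proposition \ref{MT}, for every integer $q\geq 1$,
$$
\int_Xe^{-q\lambda\psi}d\mu\leq C_q\,e^{-\lambda q^{n+1}E(\psi)}
\qquad\text{for all }\psi\in\HH\text{ with }\psi\leq0 .
$$
Let $\phi=\phi_t$ be as in Theorem \ref{AY}, with $T/2\leq t<T$. All
constants below are independent of $t$. Put $M=\max\phi$ and $\psi=\phi-M$.
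Lemma \ref{energy} gives $E(\psi)\geq-M$, hence
\begin{equation}\label{moments}
\int_Xe^{-q\lambda\phi}d\mu\leq C_q\,e^{\lambda(q^{n+1}-q)M}.
\end{equation}

We first bound $\phi$ from above. For $q=1$ the right hand side of
\eqref{moments} is just $C_1$. We may assume $M>0$. By \eqref{green} the set
$A=\{\phi<M/2\}$ has $\mu(A)\leq C/M$. Splitting $X$ into $A$ and its
complement, and using H\"older's inequality on $A$, we get
$$
1=\int_Xe^{-t\phi}d\mu
\leq e^{-tM/2}+C_1^{t/\lambda}\mu(A)^{1-t/\lambda}
\leq e^{-TM/4}+C'M^{-(1-\gamma/\lambda)}.
$$
The last expression tends to $0$ as $M\to\infty$, so $M$ is bounded above.

Now \eqref{moments} shows that $v=e^{-\phi}$ is bounded in $L^b$ for every
finite $b$. The lower bound for $\phi$ follows by Moser iteration, as in the
proof of the Calabi conjecture. For $b\geq1$, integration by parts gives
\begin{align*}
\int_Xv^b(\om_\phi^n-\om^n)
&=b\sum_{j=0}^{n-1}\int_Xv^b\,d\phi\wedge d^c\phi\wedge\om_\phi^j\wedge\om^{n-1-j}\\
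&\geq\frac4b\int_Xdv^{b/2}\wedge d^cv^{b/2}\wedge\om^{n-1}.
\end{align*}
Apply \eqref{sobolev} to $h=v^{b/2}$ and use $\om_\phi^n=v^t\mu$. With
$\sigma'$ conjugate to $\sigma$, we obtain
$$
\|v\|_{L^{b\sigma^2}}^b\leq Cb\int_Xv^{b+t}d\mu
\leq Cb\,\|1+v^\gamma\|_{L^{\sigma'}}\|v\|_{L^{b\sigma}}^b
\leq C'b\,\|v\|_{L^{b\sigma}}^b ,
$$
where $C'$ does not depend on $b$. Taking $b=1,\sigma,\sigma^2,\dots$ in
turn, we conclude that
$$
\max v\leq\|v\|_{L^\sigma}\prod_{j\geq0}(C'\sigma^j)^{\sigma^{-j}}\leq C''.
$$
Thus $\sup_X|\phi_t|$ is bounded, and Theorem \ref{AY} provides a solution
of $(*)_\gamma$.
\end{proof}

\section{Applications}

It remains to check the integrability condition in the two cases of the
introduction.
\medskip

\begin{proof}[ of Theorem \ref{main}]
Near any point, the hyperplanes through that point are coordinate
hyperplanes $z_i=0$, and the substitutions $z_i=w_i^{m_i}$ define an
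orbifold chart. In the coordinates $z$ we see that $g$ is locally in $L^p$
as soon as $pa_i<1$ for all $i$. Here $\gamma=\sum\frac1{m_i}-1$, so
\eqref{hyp} says exactly that $\gamma>0$ and
$$
a_i=1-\frac1{m_i}<1-\frac{\gamma}{n+1}=\frac{\deg\Delta}{n+1}
\qquad\text{for all }i.
$$
In particular $0<\deg\Delta<n+1$, and Theorem \ref{existence} applies with
any $p$ slightly larger than $(n+1)/\deg\Delta$.
\end{proof}

\begin{proof}[ of Theorem \ref{dp}]
The anticanonical map presents the surface $S$ as a double cover of $\PP^2$
branched along a reduced quartic $Q$. Near a point of type $A_{m-1}$ the
cover is $\tau^2=x^2-4y^m$, for suitable local coordinates $x,y$ on $\PP^2$,
and $S$ has the orbifold chart
$$
(x,y,\tau)=(w_1^m+w_2^m,\ w_1w_2,\ w_1^m-w_2^m).
$$
The map $w\mapsto(x,y)$ is the quotient by a dihedral group, and it ramifies
to order $2$ over $Q$ and nowhere else. So $(\PP^2,\frac12Q)$ is an orbifold
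with the same local uniformizations as $S$, and a \KE metric on it pulls
back to one on $S$.

Since $\deg\frac12Q=2$, we need $g\in L^p_{\mathrm{loc}}$ for some $p>3/2$.
At smooth points of $Q$ any $p<2$ will do. In the chart above, $g^p\,dV$ is
comparable to $|w_1^m-w_2^m|^{2-2p}dV(w)$. By polar coordinates, this is
locally integrable for $p<1+2/m$. As $m\leq3$, Theorem \ref{existence}
applies with any $p\in(3/2,5/3)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AGP} C.~Arezzo, A.~Ghigi, and G.~P.~Pirola, Symmetries, quotients
and K\"ahler--Einstein metrics, \emph{J. Reine Angew. Math.} 591 (2006).

\bibitem{Au} T.~Aubin, R\'eduction du cas positif de l'\'equation de
Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la
d\'emonstration d'une in\'egalit\'e, \emph{J. Funct. Anal.} 57 (1984).

\bibitem{BM} S.~Bando and T.~Mabuchi, Uniqueness of Einstein K\"ahler
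metrics modulo connected group actions, \emph{Adv. Stud. Pure Math.} 10
(1987).

\bibitem{Be} R.~Berman, Bergman kernels and local holomorphic Morse
inequalities, \emph{Math. Z.} 248 (2004).

\bibitem{BB} R.~Berman and B.~Berndtsson, Moser--Trudinger type inequalities
for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese
fondamentale'', arXiv:1109.1263.

\bibitem{BBo} R.~Berman and S.~Boucksom, Growth of balls of holomorphic
sections and energy at equilibrium, \emph{Invent. Math.} 181 (2010).

\bibitem{BJ} H.~Blum and M.~Jonsson, Thresholds, valuations, and
K-stability, arXiv:1706.04548.

\bibitem{BGK} C.~P.~Boyer, K.~Galicki, and J.~Koll\'ar, Einstein metrics on
spheres, \emph{Ann. of Math.} 162 (2005).

\bibitem{DZ} T.~Darvas and K.~Zhang, Demailly--Koll\'ar continuity on klt
pairs, and applications to alpha and delta invariants, arXiv:2608.23505.

\bibitem{DK} J.-P.~Demailly and J.~Koll\'ar, Semi-continuity of complex
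singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001).

\bibitem{DT} W.~Ding and G.~Tian, The generalized Moser--Trudinger
inequality, in \emph{Nonlinear Analysis and Microlocal Analysis}, World
Scientific, 1992.

\bibitem{Do} S.~K.~Donaldson, Scalar curvature and projective embeddings,
II, \emph{Q. J. Math.} 56 (2005).

\bibitem{Fa} M.~Faulk, On Yau's theorem for effective orbifolds,
arXiv:1710.11561.

\bibitem{Fu} K.~Fujita, K-stability of log Fano hyperplane arrangements,
arXiv:1709.08213.

\bibitem{FO} K.~Fujita and Y.~Odaka, On the K-stability of Fano varieties
and anticanonical divisors, \emph{Tohoku Math. J.} 70 (2018).

\bibitem{GK} A.~Ghigi and J.~Koll\'ar, K\"ahler--Einstein metrics on
orbifolds and Einstein metrics on spheres, \emph{Comment. Math. Helv.} 82
(2007), 877--902.

\bibitem{LST} Y.~Liu, T.~Sano, and L.~Tasin, Infinitely many families of
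Sasaki--Einstein metrics on spheres, arXiv:2203.08468.

\bibitem{PW} J.~Park and J.~Won, An algebraic proof of K-semistability of
the projective plane, arXiv:1607.00518.

\bibitem{Ti} G.~Tian, \emph{Canonical Metrics in K\"ahler Geometry},
Birkh\"auser, 2000.

\bibitem{WN} D.~Witt Nystr\"om, Transforming metrics on a line bundle to the
Okounkov body, arXiv:0903.5167.

\bibitem{Yau} S.-T.~Yau, On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation, I, \emph{Comm. Pure Appl.
Math.} 31 (1978).

\bibitem{Za} V.~P.~Zaharjuta, Transfinite diameter, Chebyshev constants, and
capacity for compacta in $\C^n$, \emph{Math. USSR Sb.} 25 (1975).

\bibitem{Zh} K.~Zhang, A quantization proof of the uniform
Yau--Tian--Donaldson conjecture, arXiv:2102.02438.

\end{thebibliography}

\end{document}
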